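\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Binary quartics, minimal cubature and M\"oller's bound]
{Binary quartics, minimal cubature formulas and M\"oller's bound in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller's theorem bounds from below the number of nodes in a cubature formula of odd degree for a centrally symmetric weight. Weights attaining this bound in arbitrarily high degrees have been known only on the line and in the plane.

We give an explicit algebraic weight on a compact set in $\R^3$ for which the bound is attained in every odd degree, by formulas with positive coefficients and with all their nodes in the set.

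We also show that, in any dimension and for any one odd degree, the bound is attained by a positive analytic weight on the ball.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $W\ge 0$ be an integrable function with positive integral on a compact set $\Omega\subset\R^d$. A {\it cubature formula of degree $m$} for the weight $W$ is an identity
\begin{equation}\label{cub}
\int_\Omega P\,W=\sum_{j=1}^N\lambda_jP(a_j),
\end{equation}
valid for all polynomials $P$ of degree at most $m$, with distinct nodes $a_j\in\R^d$ and real coefficients $\lambda_j$. It is {\it positive} if all $\lambda_j>0$. Throughout, $W$ is {\it centrally symmetric}, i.e.\ $\Omega=-\Omega$ and $W$ is even.

Let $Q_k$ be the span of the monomials in $d$ variables of degrees $k,k-2,k-4,\dots$. Put $q_k=\dim Q_k$ and
\begin{equation}\label{mol}
N_d(k)=\begin{cases}2q_k&\text{for $k$ odd,}\\ 2q_k-1&\text{for $k$ even.}\end{cases}
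\end{equation}
M\"oller proved that a formula of degree $2k+1$ has at least $N_d(k)$ nodes, see \cite{M1}, \cite{M2}. A basic question is whether there are weights for which this bound is attained for all $k$.

For $d=1$ every weight has this property, by Gaussian quadrature. For $d=2$ the first formulas of arbitrarily high degree attaining the bound were found by Morrow and Patterson \cite{MP} for the product Chebyshev weight on the square. Larger families are due to Xu, see \cite{X1} and the survey \cite{X2}.

For $d\ge3$ the bound is attained by various formulas of small degree but, as far as we know, no weight has been shown to attain it in infinitely many degrees. The results for the classical weights point in the opposite direction. Obstructions for spherically symmetric weights are given in \cite{HNSV}. For the product Chebyshev weight on the three-dimensional cube, Li, Sun and Xu \cite{LSX} asked whether $k^3/6+O(k^2)$ nodes suffice, this being the size of $N_3(k)$. Huang \cite[\S 17.5]{Hu} has recently shown that they do not, for positive formulas with nodes in the cube.

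In this paper we answer the question affirmatively for $d=3$. To a point $(x,y,z)\in\R^3$ with $|x-y+z|\le1$ we attach the binary quartic
\begin{equation}\label{quartic}
F(\xi,\eta)=x\xi^4+y\xi^2\eta^2+v\xi\eta^3+z\eta^4,\qquad v^2=1-(x-y+z)^2.
\end{equation}
From now on, $\Omega$ denotes the set of points for which $F$ is a product of real linear forms. This condition does not depend on the sign of $v$. The discriminant of $F$ is $xD$, where
\begin{equation}\label{disc}
D=16z(y^2-4xz)^2+4y(36xz-y^2)v^2-27xv^4.
\end{equation}
Note that $D$ is an odd polynomial in $x,y,z$. Our weight is
\begin{equation}\label{weight}
W(x,y,z)=\sqrt{\frac{D}{x\,\bigl(1-(x-y+z)^2\bigr)}}\,.
\end{equation}
We show in Section 2 that $\Omega$ is compact, connected, centrally symmetric and equal to the closure of its interior, and that $W$ is integrable on $\Omega$. The main result is the following.

\begin{thm}\label{thm1}
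For every $k\ge0$, the weight \eqref{weight} has a positive cubature formula of degree $2k+1$ with exactly $N_3(k)$ nodes, all lying in $\Omega$. More precisely, one has the following.

\medskip
\noindent (i) If $k$ is odd, there are $(k+1)(k+3)(2k+7)/12$ nodes.

\medskip
\noindent (ii) If $k$ is even, there are $(k+2)(k+4)(2k+3)/12-1$ nodes, and the origin is one of them.
\end{thm}

Thus the least numbers of nodes for this weight in degrees $1,3,5,7,9,11,13,\dots$ are $1,6,13,26,43,68,99,\dots$. The sets of nodes are centrally symmetric and consist of $q_k$ orbits $\{a,-a\}$. If $P\in Q_k$ vanishes at one point of each orbit, then $\int_\Omega P^2W=0$ and so $P=0$. This gives the following.

\begin{cor}
Choose one node in each orbit $\{a,-a\}$. Then any real function on the resulting set of $q_k$ points is the restriction of a unique polynomial in $Q_k$.
\end{cor}

We do not know whether a single weight can serve for all $k$ when $d\ge4$. Our second result shows, however, that in no dimension and in no degree can M\"oller's bound be replaced by a larger one valid for all centrally symmetric weights.

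\begin{thm}\label{thm2}
Let $d\ge1$ and $k\ge0$, and let $K\subset\R^d$ be a centrally symmetric convex body. There is an even polynomial $p$ of degree at most $2k$ such that the weight $e^{p}$ on $K$ has a positive cubature formula of degree $2k+1$ with exactly $N_d(k)$ nodes, all in the interior of $K$.
\end{thm}

To prove Theorem \ref{thm1} we use as coordinates the angles between the roots of $F$. An integral over $\Omega$ then becomes an integral over a rhombic dodecahedron, and Cauchy's theorem shows that a certain Riemann sum computes it exactly. For $k$ even, the nodes in the plane $x=0$ have to be changed afterwards.

Several ingredients have antecedents for weights which are not centrally symmetric. Elementary symmetric functions and products of Gaussian quadratures were used by Berens, Schmid and Xu \cite{BSX}. Lattice sums on the rhombic dodecahedron and its analogues were used by Li and Xu \cite{LX}. Exact formulas for rational symmetric functions, with nodes defined by phase equations, occur in the work of van Diejen and Emsiz \cite{DE}. The proof of Theorem \ref{thm2} adapts Radon's line-by-line construction of interpolation sets \cite{Ra} to nonnegative polynomials. All the proofs below are self-contained.

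\section{Basic facts on the bound, the domain and the weight}

We first recall why M\"oller's bound holds. Suppose that \eqref{cub} has degree $2k+1$, and equip the space of real functions on the nodes with the bilinear form $\sum_j\lambda_jf(a_j)g(a_j)$. The space $Q_k$ embeds into it as a positive definite subspace $U$. Let $\ell$ be a linear form vanishing at no nonzero node. Since odd polynomials have integral zero, $\ell U$ is orthogonal to $U$, and hence $U\cap\ell U=0$. Multiplication by $\ell$ is injective on $U$, except possibly when $k$ is even and the origin is a node. In that case its kernel has dimension at most one. It follows that $N\ge N_d(k)$.

In particular, in both theorems it is enough to produce formulas with {\it at most} $N_d(k)$ nodes. It is also enough to consider even polynomials. Indeed, if an identity \eqref{cub} holds for $P\in Q_{2k}$, then replacing each $P(a_j)$ by $(P(a_j)+P(-a_j))/2$ gives a formula of degree $2k+1$. We call this {\it symmetrization}.

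\medskip

Next we parametrize $\Omega$. For $\theta\in\R^4$ set
$$F_\theta(\xi,\eta)=\prod_{j=1}^4(\xi\sin\theta_j-\eta\cos\theta_j).$$
These are exactly the products of four real linear forms whose value at $(i,1)$ has modulus one. For a form $F$ as in \eqref{quartic} one has $F(i,1)=x-y+z+iv$. Hence $\Omega$ consists of the triples of coefficients of $\xi^4,\xi^2\eta^2,\eta^4$ in those $F_\theta$ which have no term in $\xi^3\eta$. So $\Omega$ is compact and centrally symmetric.

Let $E=\R^4/\R(1,1,1,1)$. On $E$ we use the coordinates $\alpha_j=\gamma_{j+1}-\gamma_j$, $j=1,2,3$, and the measure $d\gamma=d\alpha_1d\alpha_2d\alpha_3$. Consider the rhombic dodecahedron
$$V=\{\gamma\in E~:~\gamma_j-\gamma_l\le\pi\text{ for all }j,l\},$$
with interior $V^\circ$. The symmetric group $S_4$ acts on $V$.

Each $\gamma\in V^\circ$ has a unique representative $\theta=\theta(\gamma)$ such that
\begin{equation}\label{theta}
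\theta\in(0,\pi)^4,\qquad \cot\theta_1+\cot\theta_2+\cot\theta_3+\cot\theta_4=0.
\end{equation}
Indeed, on the interval where all $\gamma_j+c$ lie in $(0,\pi)$, the function $c\mapsto\sum_j\cot(\gamma_j+c)$ has negative derivative and goes from $+\infty$ to $-\infty$. Thus the numbers $t_j=\cot\theta_j$ define a diffeomorphism of $V^\circ$ onto
$$H=\{t\in\R^4~:~t_1+t_2+t_3+t_4=0\}.$$
For $\gamma\in\partial V$, let $\theta(\gamma)$ be the unique representative in $[0,\pi]^4$. This uniqueness and the compactness of $[0,\pi]^4$ show that $\theta(\gamma)$ is continuous on all of $V$.

The form $F_{\theta(\gamma)}$ has the shape \eqref{quartic}. We regard its coefficients $x,y,v,z$ as continuous functions on $V$ and put $X(\gamma)=(x,y,z)\in\Omega$. The map $X$ is invariant under $S_4$. It is also invariant under $\gamma\mapsto-\gamma$, which replaces $\theta_j$ by $\pi-\theta_j$ and $F(\xi,\eta)$ by $F(\xi,-\eta)$.

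Let $e_2,e_3,e_4$ be the elementary symmetric functions of $t\in H$, and put
$$\Delta=\prod_{j<l}(t_j-t_l),\qquad s=\prod_{j=1}^4(1+t_j^2)=(1-e_2+e_4)^2+e_3^2.$$
On $V^\circ$ we have $F_\theta=s^{-1/2}\prod_j(\xi-t_j\eta)$, and therefore
\begin{equation}\label{inside}
X=\frac{(1,e_2,e_4)}{\sqrt s},\qquad v=-\frac{e_3}{\sqrt s},\qquad \frac Dx=\frac{\Delta^2}{s^2}.
\end{equation}
The last equality holds because the discriminant $xD$ equals $x^6\Delta^2$. On $\partial V$, up to a permutation, $\theta=(0,\varphi,\psi,\pi)$ with $0\le\varphi\le\psi\le\pi$. Then
$$F_\theta=-\eta^2(\xi\sin\varphi-\eta\cos\varphi)(\xi\sin\psi-\eta\cos\psi),$$
and so
\begin{equation}\label{boundary}
X=-(0,\ \sin\varphi\sin\psi,\ \cos\varphi\cos\psi),\qquad v^2-4yz=\sin^2(\varphi-\psi).
\end{equation}

A point of $\Omega$ with $x>0$ lies in $X(V^\circ)$, since the roots of $F(\xi,1)$ are real and have sum zero. A point with $x=0$ lies in $\pm X(\partial V)$, since $F$ is then divisible by $\eta^2$. Hence $\Omega=X(V)\cup(-X(V))$. Taking $(\varphi,\psi)=(0,\pi/2)$ shows that both pieces contain the origin, so $\Omega$ is connected.

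The weight corresponds to the following $S_4$-invariant function on $V^\circ$:
\begin{equation}\label{omega}
\omega=\frac{\Delta^2}{s^2\,(4+t_1^2+t_2^2+t_3^2+t_4^2)}.
\end{equation}

\begin{lem}\label{lem1}
The function $\omega$ extends continuously to $V$. At a boundary point with $\theta=(0,\varphi,\psi,\pi)$ its value is
$$\omega=2\sin^2\varphi\,\sin^2\psi\,\sin^2(\varphi-\psi).$$
In particular, $\omega(\gamma)=0$ if two coordinates of $\gamma\in V$ are equal, and $\omega(\gamma)>0$ otherwise.
\end{lem}

\proof
Put $r=(4+\sum_jt_j^2)^{-1}$. Since $\sum_jt_j^2=-2e_2=-2y/x$, we have $r=x/(4x-2y)$ and $1-4r=-2y/(4x-2y)$. By \eqref{inside}, $\omega=D/(4x-2y)$. Now \eqref{disc} can be written as $D=xD_1-4y^3(v^2-4yz)$, where $D_1$ is a polynomial in $x,y,v,z$. It follows that
$$\omega=rD_1+2(1-4r)\,y^2(v^2-4yz).$$
When $\gamma$ tends to a point of $\partial V$, some $\theta_j$ tends to $0$, and hence $r\to0$. The claim follows from \eqref{boundary}.
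\endproof

\begin{prop}\label{prop1}
The set $\Omega$ is the closure of its interior, $W$ is integrable on $\Omega$, and for any even polynomial $P$ one has
$$\int_\Omega P\,W=\frac1{24}\int_HP(X)\frac{\Delta^2}{s^3}\,dt=\frac1{24}\int_VP(X)\,\omega\,d\gamma,$$
where $dt=dt_1dt_2dt_3$. All three integrals converge absolutely.
\end{prop}

\proof
On $H$ we have $de_2\,de_3\,de_4=|\Delta|\,dt$, by the usual formula for the Jacobian of the elementary symmetric functions. Using \eqref{inside} and $\partial s/\partial e_3=2e_3$, we get
$$dx\,dy\,dz=\tfrac12s^{-5/2}\,de_2\,de_4\,ds=s^{-5/2}|e_3\Delta|\,dt.$$
So $X$ is a local diffeomorphism on the dense open subset of $V$ where $e_3\Delta\ne0$, which gives the first claim. By \eqref{inside} we also have $W(X)=s^{-1/2}|\Delta/e_3|$, and hence
$$W\,dx\,dy\,dz=\Delta^2s^{-3}\,dt.$$

Set $\sigma_j=(1+t_j^2)^{-1}$. The Jacobian matrix of $(\theta_j-\theta_4)_{j\le3}$ with respect to $(t_l)_{l\le3}$ has entries $-(\sigma_j\delta_{jl}+\sigma_4)$. Therefore
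$$d\gamma=\sigma_1\sigma_2\sigma_3\sigma_4\sum_j\sigma_j^{-1}\,dt=s^{-1}\Bigl(4+\sum_jt_j^2\Bigr)dt,$$
that is, $\Delta^2s^{-3}dt=\omega\,d\gamma$. This measure is finite by Lemma \ref{lem1}.

Finally, the point $X$ determines $s,e_2,e_4$ and $e_3^2$, so it determines $t$ up to a permutation and a common sign. Thus $X:V^\circ\to\Omega\cap\{x>0\}$ is $48$ to $1$ outside sets of measure zero. As $PW$ is even, the factor is $2/48$.
\endproof

\section{Construction of the cubature formulas}

Fix $k\ge0$ and set $M=k+3$. The key point is the following vanishing of Fourier coefficients.

\begin{prop}\label{prop2}
Let $P\in Q_{2k}$, and let $m\in\Z^4$ be nonzero with $m_1+m_2+m_3+m_4=0$. Then
$$\int_VP(X)\,\omega\;e^{-2iM\langle m,\gamma\rangle}\,d\gamma=0.$$
\end{prop}

\proof
Let $B(t)=(t-i)/(t+i)$. Then
$$B(\cot\theta)=e^{-2i\theta},\qquad B(-t)=B(t)^{-1},\qquad \frac{B(t)}{1+t^2}=\frac1{(t+i)^2}.$$
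We may assume that $P$ is a monomial of degree $2j$, with $j\le k$. Then $P(X)=e_2^ae_4^bs^{-j}$ with $a+b\le2j$. By the change of variables in Proposition \ref{prop1}, our integral is the absolutely convergent integral over $H$ of
$$G(t)=\frac{e_2^ae_4^b\,\Delta^2}{s^{j+3}}\prod_{l=1}^4B(t_l)^{Mm_l}.$$
Some coordinate of $m$ is positive and some is negative. By symmetry we may assume $m_1\ge1$ and $m_2\le-1$. By Fubini's theorem, it is enough to show that for each $t\in H$ the rational function
$$R(\tau)=G(t_1+\tau,\,t_2-\tau,\,t_3,\,t_4)$$
has integral zero over the real line.

Along this line $e_2$ and $e_4$ have degree at most $2$ in $\tau$, and $\Delta$ has degree at most $5$. Using the identities for $B$, we find
$$R(\tau)=\frac{A(\tau)\,B(\tau+t_1)^{Mm_1-j-3}\,B(\tau-t_2)^{-Mm_2-j-3}}{(\tau+t_1+i)^{2j+6}\,(\tau-t_2+i)^{2j+6}},$$
where $A$ is a polynomial of degree at most $4j+10$. Both exponents of $B$ are nonnegative, since $M\ge j+3$, and $B$ is holomorphic and bounded on the closed upper half-plane. Hence $R$ is holomorphic there and is $O(|\tau|^{-2})$ at infinity. Its integral vanishes by Cauchy's theorem.
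\endproof

For a triple $n=(n_1,n_2,n_3)$ of positive integers with $|n|=n_1+n_2+n_3\le M$, set
$$\gamma_n=\frac\pi M\,(0,\ n_1,\ n_1+n_2,\ n_1+n_2+n_3)\in V.$$

\begin{prop}\label{prop3}
For any $P\in Q_{2k}$ one has
\begin{equation}\label{rule}
\int_\Omega P\,W=\frac{\pi^3}{M^3}\sum_{|n|<M}\omega(\gamma_n)P(X(\gamma_n))+\frac{\pi^3}{2M^3}\sum_{|n|=M}\omega(\gamma_n)P(X(\gamma_n)).
\end{equation}
\end{prop}

\proof
Let $g$ be the function on $E$ equal to $P(X)\omega$ on $V$ and to $0$ elsewhere. Let $\Lambda\subset E$ be the image of $(\pi/M)\Z^4$. This is a lattice of covolume $(\pi/M)^3$, and the characters of $E/\Lambda$ are the functions $e^{2iM\langle m,\gamma\rangle}$ with $m\in\Z^4$ and $\sum_lm_l=0$. By Proposition \ref{prop2}, the periodization of $g$, a bounded function on $E/\Lambda$, is orthogonal to all the nontrivial characters. Hence
$$\sum_{\lambda\in\Lambda}g(\lambda+\gamma)=\frac{M^3}{\pi^3}\int_Vg\qquad\text{for almost all }\gamma\in E.$$
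We average this identity over a small ball centred at $0$ and let the radius tend to zero. Only the finitely many $\lambda\in\Lambda\cap V$ contribute. Since $g$ is continuous on $V$ by Lemma \ref{lem1}, there are three cases.

\medskip
\noindent (i) Two coordinates of $\lambda$ are equal. Then $g(\lambda)=0$ and the contribution is $0$.

\medskip
\noindent (ii) The coordinates are distinct and $\lambda\in V^\circ$. The contribution is $g(\lambda)$.

\medskip
\noindent (iii) The coordinates are distinct and $\lambda\in\partial V$. Then exactly one of the inequalities defining $V$ is an equality at $\lambda$. So $V$ is a half-space near $\lambda$, and the contribution is $g(\lambda)/2$.

\medskip
The points in (ii) and (iii) form free $S_4$-orbits, represented by the $\gamma_n$ with $|n|<M$ and with $|n|=M$ respectively. We divide by $24$ and apply Proposition \ref{prop1}.
\endproof

Now we prove Theorem \ref{thm1}. By Lemma \ref{lem1}, all the coefficients in \eqref{rule} are positive. The triples $(n_1,n_2,n_3)$ and $(n_3,n_2,n_1)$ give the same point $X(\gamma_n)$, since the corresponding points of $V$ differ by a sign and a permutation. So only the triples with $n_1\ge n_3$ need to be counted. Write them as $n=(1+a+c,\,1+b,\,1+c)$ with $a,b,c\ge0$. The condition $|n|\le M$ becomes $a+b+2c\le k$, and the number of its solutions is
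\begin{equation}\label{count}
\sum_{0\le c\le k/2}\binom{k-2c+2}{2}=q_k.
\end{equation}
This sum equals $(k+1)(k+3)(2k+7)/24$ for $k$ odd and $(k+2)(k+4)(2k+3)/24$ for $k$ even.

Symmetrizing \eqref{rule}, we get a positive formula of degree $2k+1$ with at most $2q_k$ nodes, all in $\Omega$. This settles the case where $k$ is odd.

\bigskip

For $k$ even one more node has to be saved. We keep the first sum in \eqref{rule}. By the same count, it involves at most $q_{k-1}$ points, where $q_{-1}=0$. The second sum involves only points of the plane $x=0$, and we shall rewrite it using the next lemma. Let $\T_j$ be the space of real trigonometric polynomials spanned by $\cos2l\varphi$ and $\sin2l\varphi$ for $0\le l\le j$.

\begin{lem}\label{lem2}
Let $k$ be even. There are angles $0=\varphi_0<\varphi_1<\dots<\varphi_{k+1}<\pi$ and positive numbers $\mu_0,\dots,\mu_{k+1}$ such that
$$\int_0^\pi f(\varphi)\sin^2\varphi\,d\varphi=\sum_{a=0}^{k+1}\mu_af(\varphi_a)\qquad\text{for all }f\in\T_{k+1}.$$
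Moreover, the set $\{\varphi_1,\dots,\varphi_{k+1}\}$ is invariant under $\varphi\mapsto\pi-\varphi$ and contains $\pi/2$.
\end{lem}

\proof
Any $f\in\T_{k+1}$ can be written as $f(\varphi)=u(\cot\varphi)\sin^{2k+2}\varphi$, where $u$ is a polynomial of degree at most $2k+2$ whose coefficient of $t^{2k+2}$ is $f(0)$. The integral then equals $\int_\R u\,d\nu$, with $d\nu=(1+t^2)^{-k-3}dt$.

The measure $\nu$ has finite moments up to order $2k+4$. Let $w$ be its monic orthogonal polynomial of degree $k+1$, with zeros $\cot\varphi_1,\dots,\cot\varphi_{k+1}$. As $\nu$ is even and $k+1$ is odd, $w$ is odd, and this gives the last claim. The polynomial $u-f(0)w^2$ has degree at most $2k+1$ and agrees with $u$ at the zeros of $w$. Gaussian quadrature therefore gives
$$\int u\,d\nu=f(0)\int w^2\,d\nu+\sum_{a=1}^{k+1}c_a\,u(\cot\varphi_a),$$
with constants $c_a>0$. This is the required formula.
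\endproof

For $P\in Q_{2k}$ put
$$Y(\varphi,\psi)=(0,\ \sin\varphi\sin\psi,\ \cos\varphi\cos\psi),\qquad h(\varphi,\psi)=\sin^2(\varphi-\psi)\,P(Y(\varphi,\psi)).$$
By \eqref{boundary}, the points $Y(\varphi,\psi)$ lie in $\Omega$. The function $h$ is symmetric, vanishes on the diagonal, and belongs to $\T_{k+1}$ in each variable. Let $S(P)$ be the second term on the right of \eqref{rule}. By \eqref{boundary} and Lemma \ref{lem1},
$$S(P)=\frac{\pi^3}{2M^3}\sum_{a,b=0}^{M-1}\sin^2\frac{a\pi}M\,\sin^2\frac{b\pi}M\;h\Bigl(\frac{a\pi}M,\frac{b\pi}M\Bigr).$$
The Riemann sum with step $\pi/M$ on $[0,\pi]$ is exact on $\T_{M-1}=\T_{k+2}$. Applying this fact, and then Lemma \ref{lem2}, in each variable, we get
\begin{align*}
S(P)&=\frac\pi{2M}\int_0^\pi\!\!\int_0^\pi h(\varphi,\psi)\sin^2\varphi\,\sin^2\psi\,d\varphi\,d\psi\\
&=\frac\pi M\sum_{0\le a<b\le k+1}\mu_a\mu_b\sin^2(\varphi_a-\varphi_b)\,P(Y(\varphi_a,\varphi_b)).
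\end{align*}
All the coefficients in the last sum are positive.

It remains to count its points up to sign. Regard the $\varphi_a$ as elements of $\R/\pi\Z$. The involution $\varphi\mapsto-\varphi$ fixes two of them, namely $0$ and $\pi/2$, and exchanges the others in $k/2$ pairs. So it fixes $k/2+1$ of the two-element subsets, and the number of its orbits on these subsets is
$$\frac12\left(\binom{k+2}2+\frac k2+1\right)=\frac{(k+2)^2}4=q_k-q_{k-1}.$$
Here the last equality follows from \eqref{count}, which gives $q_k-q_{k-1}=1+3+\dots+(k+1)$. Two subsets in the same orbit give the same point $Y$ up to sign, and the subset $\{0,\pi/2\}$ gives the origin.

Together with the first sum in \eqref{rule}, this yields an identity on $Q_{2k}$ with positive coefficients and at most $q_k$ points, one of which is the origin. Its symmetrization has at most $2q_k-1$ nodes, all in $\Omega$. This completes the proof of Theorem \ref{thm1}.

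\begin{ex}
For $k=0$ the only triple is $n=(1,1,1)$, and \eqref{rule} gives $\int_\Omega W=\pi^3/64$. For $k=1$ the triple $(1,1,1)$ has $\theta=\frac\pi8(1,3,5,7)$ and $\omega=1/4$, while the three triples with $|n|=4$ have $\omega=1/2$. The resulting formula of degree $3$ has the six nodes
$$\pm\Bigl(\frac18,-\frac34,\frac18\Bigr),\qquad \pm\Bigl(0,\frac12,-\frac12\Bigr),\qquad \pm\Bigl(0,\frac1{\sqrt2},0\Bigr).$$
Each of the first four carries $1/8$ of the total mass, and each of the last two carries $1/4$.
\end{ex}

\section{On weights in arbitrary dimension}

The proof of Theorem \ref{thm2} rests on the existence of small sets on which no nonzero nonnegative polynomial can vanish. We begin with forms.

\begin{lem}\label{lem3}
For $d\ge1$ and $j\ge0$ there is a set $Y_{d,j}$ of $\binom{j+d-1}{d-1}$ unit vectors in $\R^d$ such that any nonnegative form of degree $2j$ vanishing on $Y_{d,j}$ is zero.
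\end{lem}

\proof
If $d=1$ or $j=0$, a single vector will do. Otherwise we argue by induction on $d+j$. Let $Y_{d,j}$ be the union of a copy of $Y_{d-1,j}$ in the hyperplane $x_d=0$ and of a rotated copy of $Y_{d,j-1}$ disjoint from this hyperplane. It has the stated cardinality.

A nonnegative form $f$ of degree $2j$ vanishing on the first set vanishes on the hyperplane. Since $f$ does not change sign, $f=x_d^2f_1$, where $f_1$ is a nonnegative form of degree $2j-2$. If $f$ also vanishes on the second set, then so does $f_1$, and hence $f_1=0$.
\endproof

\begin{prop}\label{prop4}
Let $U\subset\R^d$ be an open ball centred at the origin. For each $k\ge0$ there is a set $Z_k\subset U$ of $q_k$ points, containing the origin when $k$ is even, such that any $P\in Q_{2k}$ which is nonnegative on $U$ and vanishes on $Z_k$ is zero.
\end{prop}

\proof
Put $Z_{-1}=\emptyset$ and $Z_0=\{0\}$. For $k\ge1$, choose $r>0$ such that the sphere $|x|=r$ lies in $U$ and does not meet $Z_{k-2}$, and set $Z_k=Z_{k-2}\cup rY_{d,k}$. This set has $q_k$ points.

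Let $P$ be as in the statement. Multiplying its homogeneous parts by powers of $|x|^2/r^2$, we obtain a form of degree $2k$ which agrees with $P$ on the sphere. This form is nonnegative and vanishes on $Y_{d,k}$, so it is zero by Lemma \ref{lem3}. Thus $P$ vanishes on the sphere and is divisible by $|x|^2-r^2$. On $U$ the quotient is nonpositive inside the sphere and nonnegative outside, so it vanishes on the sphere as well. Hence
$$P=(|x|^2-r^2)^2P_1,$$
where $P_1$ is even, nonnegative on $U$ and of degree at most $2k-4$. If $k=1$, this forces $P_1=0$. If $k\ge2$, then $P_1$ vanishes on $Z_{k-2}$ and is zero by induction.
\endproof

To prove Theorem \ref{thm2}, choose $U\subset K$ and let $Z_k$ be as in Proposition \ref{prop4}. As in the classical maximum entropy method for moment problems, we consider the smooth convex function
$$\Psi(p)=\int_Ke^{p}-\sum_{a\in Z_k}p(a),\qquad p\in Q_{2k}.$$
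We claim that $\Psi(\tau p)\to+\infty$ as $\tau\to+\infty$, for each $p\ne0$. If $p$ is positive somewhere on $K$, then the first term grows exponentially in $\tau$, while the second is linear. If $p\le0$ on $K$, then $-\sum_{a\in Z_k}p(a)>0$ by Proposition \ref{prop4}, and the claim holds again.

Hence the closed convex set $\{\Psi\le\Psi(0)\}$ contains no ray from the origin, and is therefore compact. So $\Psi$ has a minimum at some $p\in Q_{2k}$. The vanishing of its derivative there means that
$$\int_KP\,e^{p}=\sum_{a\in Z_k}P(a)\qquad\text{for all }P\in Q_{2k}.$$
The symmetrization of this identity is a positive formula of degree $2k+1$ with at most $N_d(k)$ nodes, all in $U$. By M\"oller's bound there are exactly $N_d(k)$ of them, and Theorem \ref{thm2} is proved.

\end{document}
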